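# Universal spectrum and a sharp criterion for the inviscid limit in linear shell models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mattingly, Suidan and Vanden-Eijnden exhibited anomalous dissipation in a white-noise forced linear shell model for some exactly solvable couplings $c_n$. We treat all eventually nondecreasing unbounded couplings whose ratios have bounded variation. Among all stationary solutions, exactly one has the smallest tail compatible with the energy flux, and its spectrum is $\mathbb E a_n^2\sim 1/(2\sqrt{c_{n-1}c_n})$. We give a necessary and sufficient condition on the damping for vanishing viscosity to select this state. We also show that the inviscid limit can be a different state, and that it does not exist for the usual geometric scaling of shell models.

## 1. Introduction

Consider

$$
da_n=(c_{n-1}a_{n-1}-c_na_{n+1}-\nu\gamma_na_n)\,dt+g_n\,dW,\qquad n\ge1,\quad a_0=0. \tag{1.1}
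$$

Here $c_n>0$, $\gamma_n\ge0$, $0\le\nu\le1$, and $W$ is a two-sided Brownian motion. The real vector $g$ has finite support and $\sum g_n^2=1$.

A *stationary solution* is a non-anticipating solution with continuous coordinates that is jointly stationary with the increments of $W$ and has $\mathbb Ea_n^2<\infty$ for each $n$. No growth or boundary condition is imposed as $n\to\infty$.

### Previous results

Mattingly, Suidan and Vanden-Eijnden solved three cases.

- For $c_n=n$ and $g=e_1$, they found a stationary state with covariance $1/(n+m-1)$ that attracts finite-energy data. They showed that it is the inviscid limit for $\gamma_n=2$ and for $\gamma_n=2(n-1)$ [1].
- For $c_n=n(n+\frac12)$, they found a stationary state with $\mathbb Ea_n^2\asymp n^{-2}$. They did not identify the constants or study the inviscid limit [1].
- For $c_n=1$, they found the stationary state and its inviscid limit under constant damping [2].

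These are the linear shell examples cited in the recent paper [3], and I know of no extension to general couplings. Related results concern other models, such as a continuous linear cascade [4] and nonlinear shell models [5, 6].

For general $c_n$, the theory of Jacobi matrices describes the undamped recurrence locally uniformly in the frequency [7, 8, 9]. Stationary variances are integrals over all frequencies, and the inviscid limit needs control of these integrals uniformly in the damping.

### New results

Our hypothesis on the couplings is the following.

**(H)** The sequence $c_n$ is eventually nondecreasing, $c_n\to\infty$, and $\displaystyle\sum_{n\ge2}\Big|\frac{c_{n+1}}{c_n}-\frac{c_n}{c_{n-1}}\Big|<\infty$.

It holds for every unbounded, eventually log-concave sequence. Examples are both couplings of [1], all positive powers of $n$ or of $\log(n+1)$, and all increasing geometric sequences. Put

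$$
\lambda=\lim \frac{c_{n+1}}{c_n},\qquad m_1=1,\qquad m_n=\frac1{\sqrt{c_{n-1}c_n}}\ \ (n\ge2),\qquad X_n=\frac{a_n}{\sqrt{m_n}} .
$$

**Theorem 1.** Assume (H) and let $\nu=0$.

(a) Every stationary solution has flux $c_n\mathbb Ea_na_{n+1}=\frac12$ for large $n$, and satisfies
$$\liminf_{n\to\infty}\ (\mathbb EX_n^2+\mathbb EX_{n+1}^2)\ge1 .$$

(b) Equality holds for exactly one stationary solution $a^0$. It is centered Gaussian, and
$$\mathbb E(a_n^0)^2\sim\frac1{2\sqrt{c_{n-1}c_n}} .$$
In particular, its mean energy is finite if and only if $\sum1/c_n<\infty$.

(c) For $v\in\ell^2$, the truncations of Section 2 converge to a solution with $a(0)=v$. This solution satisfies $\mathbb E|a_n(t)-a_n^0(t)|^2\to0$ as $t\to\infty$, for every $n$. If $\sum1/c_n=\infty$, it is the only solution starting at $v$ with paths in $L^2_{\rm loc}([0,\infty);\ell^2)$.

Parts (a) and (b) prove, for this class, the Onsager selection principle stated heuristically in [1]: the turbulent state is the most regular state that dissipates the injected energy.

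For the damping we assume the following.

**(D)** For large $n$, $\gamma_n>0$ and $\gamma_{n+1}/\gamma_n$ is bounded away from $0$ and $\infty$. Also $\sum\gamma_n/c_n=\infty$.

Put
$$r_n=m_n\gamma_n,\qquad R_n=\sum_{k\le n}r_k,\qquad \tau_n=\sum_{k\le n}m_k .$$
Laws below are one-time laws on $\mathbb R^{\mathbb N}$ with the product topology.

**Theorem 2.** Assume (H) and (D). For $0<\nu\le1$ there is a unique stationary solution $a^\nu$ with $\sum\gamma_n\mathbb E(a_n^\nu)^2<\infty$. It is centered Gaussian, and $\nu\sum\gamma_n\mathbb E(a^\nu_n)^2=\frac12$. The following are equivalent.

(i) The law of $a^\nu$ converges weakly to the law of $a^0$ as $\nu\to0$.

(ii) $\sup_n\mathbb E\,|X_n^\nu-e^{-\nu R_n/2}X_n^0|^2\to0$ as $\nu\to0$.

(iii) As $n\to\infty$,
$$
\Delta_n:=\max\Big\{\Big|\sum_{k=j}^n(-1)^kr_k\Big|:\ 1\le j\le n,\ \tau_n-\tau_j\le1\Big\}=o(R_n). \tag{P}
$$

Under (P) we therefore have
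$$2\sqrt{c_{n-1}c_n}\;\mathbb E(a_n^\nu)^2=e^{-\nu R_n}+o(1)$$
as $n\to\infty$ and $\nu\to0$ at any relative rate. This cutoff has the form proposed by Pao for fluids [14].

**Theorem 3.** Assume (H) and (D).

(a) Suppose $\gamma_{n+1}/\gamma_n\to\Lambda$, so that $\Lambda\ge\lambda$ by (D). If $\Lambda=\lambda$, then (P) holds. If $\Lambda>\lambda$, the law of $a^\nu$ has no limit as $\nu\to0$.

(b) Suppose $\sum1/c_n<\infty$. The law of $a^\nu$ converges if and only if
$$\beta=\lim_{n\to\infty}\frac1{R_n}\sum_{k\le n}(-1)^kr_k$$
exists. In that case $|\beta|<1$, and the limiting law satisfies
$$2\mathbb EX_{2n}^2\to\sqrt{\frac{1-\beta}{1+\beta}},\qquad 2\mathbb EX_{2n+1}^2\to\sqrt{\frac{1+\beta}{1-\beta}} .$$

**Examples.**

- For $c_n=n^\alpha$ with $\alpha>0$, the spectrum is asymptotic to $\frac12n^{-\alpha}$. Every damping $\gamma_n=n^p$ with $p\ge\alpha-1$ selects it.
- For $c_n=2^n$ and $\gamma_n=4^n$ there is no inviscid limit.
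- For $c_n=n^\alpha$ and $\gamma_n=(2+(-1)^n)n^\alpha$, the alternating sum in (P) is $n-j+o(n)$ and $R_n\sim2n$. Hence $a^0$ is selected exactly when $\alpha<1$.

**The variation condition in (H) cannot be dropped.** Take $c_n=2\lfloor n/2\rfloor+1$, $g=e_1$ and $\nu=0$. Then
$$d\sum_{j=0}^k\frac{a_{2j+1}}{2j+1}=dW-a_{2k+2}\,dt .$$
If a stationary solution had $\mathbb Ea_n^2=O(1/n)$, the sum would converge in mean square as $k\to\infty$. Its limit would be a stationary process with the same increments as $W$, which is impossible.

**Sources of the methods.** Identity (2.4) is a damped version of the Turán-type identities of Dombrowski [10]; see also [8]. The proof of Lemma 4(d) uses the idea of Kato smoothing [11]. Lemma 5 is a standard Levinson-type result [7, 9], proved here for completeness. Rescaling combined with inverse spectral uniqueness follows Kasahara and Eckhardt–Kostenko–Teschl [12]. Absorbing truncations of such chains also appear in [13].

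## 2. Uniform estimates

For Theorem 1, take any $\gamma$ satisfying (D); it plays no role. Fix $s\ge1$ such that $g_n=0$ for $n>s$ and $\gamma_n>0$ for $n\ge s$. Put
$$\kappa_0=1,\qquad \kappa_n=c_n\sqrt{m_nm_{n+1}} .$$
For $n\ge2$ we have $\kappa_n^4=c_n^2/(c_{n-1}c_{n+1})$, so (H) gives $\sum|\kappa_n-1|<\infty$. Consecutive terms of $m_n$ are comparable, and so are consecutive terms of $r_n$ for $n\ge s$.

Fix $K\ge s+2$ with $c_K>c_{K-1}$ and $c_{n+1}\ge c_n$ for $n\ge K$. Then $m_n$ is nonincreasing for $n\ge K$ and tends to $0$. For each $\Omega\ge1$ fix $n_\Omega\ge K$ with $\Omega m_{n_\Omega}\le1$.

For $N\ge K$, keep the first $N$ equations of (1.1) and close them by $X_{N+1}=X_N$. This gives $da=La\,dt+g\,dW$, where $L+L^T$ is diagonal and nonpositive, with a negative last entry. An eigenvector whose eigenvalue has nonnegative real part must have last coordinate zero, and then it vanishes by the recurrence. So $L$ is stable, and the stationary solution is
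$$a^{\nu,N}(t)=\int_{-\infty}^te^{(t-t')L}g\,dW(t').$$

For real $\omega$ let $u=(i\omega-L)^{-1}g$ and $x_n=u_n/\sqrt{m_n}$. By Plancherel's theorem, $\mathbb EX_nX_k=\frac1{2\pi}\int x_n\bar x_k\,d\omega$. With $x_0=0$ and $x_{N+1}=x_N$,

$$
\kappa_{n-1}x_{n-1}-\kappa_nx_{n+1}=(i\omega m_n+\nu r_n)x_n-\sqrt{m_n}\,g_n,\qquad 1\le n\le N. \tag{2.1}
$$

Define real quantities $J_n,I_n,\mathcal E_n,\Pi$ by
$$J_n+iI_n=\kappa_nx_n\bar x_{n+1},\qquad \mathcal E_n=|x_n|^2+|x_{n+1}|^2,\qquad \Pi=\operatorname{Re}\sum g_nu_n .$$
Multiply (2.1) by $\bar x_n$, take real parts and sum. This gives

$$
\Pi=\nu\sum_{k\le n}r_k|x_k|^2+J_n\quad(s\le n\le N),\qquad J_N=\kappa_N|x_N|^2. \tag{2.2}
$$

Hence $\Pi\ge J_s\ge\dots\ge J_N\ge0$. Comparability of consecutive $r_k$ gives

$$
\sum_{k=n+1}^N\nu r_k(J_{k-1}+J_k)\le C\nu\sum_{k=n}^Nr_k|x_k|^2,\qquad n\ge s. \tag{2.3}
$$

The right side is at most $C\Pi$, and at most $CJ_{n-1}$ if $n>s$.

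Next multiply (2.1) by $\kappa_{n-1}\bar x_{n-1}+\kappa_n\bar x_{n+1}$ and take real parts. For $s<n\le N$ this gives

$$
\kappa_{n-1}^2|x_{n-1}|^2-\kappa_n^2|x_{n+1}|^2=\nu r_n(J_{n-1}+J_n)-\omega m_n(I_n-I_{n-1}). \tag{2.4}
$$

**Lemma 4.** The following hold with constants independent of $N$, of $n\le N$ and of $\nu\in[0,1]$.

(a) $\mathcal E_n\le CJ_{n-1}$ if $n=N$, or if $n\ge K$ and $|\omega|m_n\le1$.

(b) $|x_n|\le C_\Omega$ for $|\omega|\le\Omega$.

(c) $\Pi\le C/(1+\omega^2)$.

(d) $\int_{|\omega|>\Omega}|x_n|^2\,d\omega\le C/\Omega$ for $\Omega\ge1$. Also $\int_{\mathbb R}\Pi\,d\omega=\pi$.

*Proof.* (a) The case $n=N$ follows from (2.2). Otherwise put
$$Q_k=\kappa_k^2|x_k|^2+|x_{k+1}|^2-\omega m_{k+1}I_k,\qquad n\le k\le N.$$
Since $|\omega|m_{k+1}\le1$, we have $Q_k\asymp\mathcal E_k$. By (2.4),
$$Q_{k-1}-Q_k=\nu r_k(J_{k-1}+J_k)+(\kappa_k^2-1)(|x_{k+1}|^2-|x_k|^2)-\omega(m_k-m_{k+1})I_k .$$
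Thus
$$Q_{k-1}\le(1+C\delta_k)Q_k+\nu r_k(J_{k-1}+J_k),\qquad \delta_k=|\kappa_k^2-1|+|\omega|(m_k-m_{k+1}).$$
We have $\sum_{k>n}\delta_k\le C$. Iterating and using (2.3) gives $Q_n\le C(Q_N+J_{n-1})\le CJ_{n-1}$.

(b) By (a), $\mathcal E_k\le C\Pi$ for $k\ge\min(n_\Omega,N)$. Solving (2.1) backwards for at most $n_\Omega$ steps gives $\max_k|x_k|^2\le C_\Omega(1+\Pi)$. Since $\Pi\le C\max_k|x_k|$, the claim follows.

(c) By (b), we may assume that $|\omega|$ is large. Let $V^2=\sum_{n<K}|u_n|^2$. The first $K-1$ equations give $|\omega|V\le C(V+1+|u_K|)$, and hence

$$
V\le C(1+|u_K|)/|\omega| . \tag{2.5}
$$

Put $T_n=c_n^2(|u_n|^2+|u_{n+1}|^2)-\omega I_n$, where $u_{N+1}=\sqrt{m_{N+1}}\,x_N$. Dividing (2.4) by $m_n$ gives
$$(c_n^2-c_{n-1}^2)|u_n|^2=T_n-T_{n-1}+\nu\gamma_n(J_{n-1}+J_n).$$

Let $\ell$ be the least $n\ge K$ with $|\omega|m_n\le1$, or $N$ if that is smaller. Then $1/m_n\le C|\omega|$ for $n\le\ell$. Sum the last identity over $s<n\le\ell$.

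On the left, the terms with $n>K$ are nonnegative and those with $n<K$ are $O(V^2)$. On the right, $|T_s|\le C|\omega|V^2$. By (a) and (2.3), both $|T_\ell|$ and the viscous sum are at most $C|\omega|\Pi$. Since $\Pi\le V$, (2.5) yields
$$|u_K|^2\le C|\omega|(V^2+V)\le \frac{C(1+|u_K|)^2}{|\omega|}+C(1+|u_K|).$$
So $|u_K|\le C$ and $V\le C/|\omega|$ for large $|\omega|$. Finally, (2.2) with $n=s$ gives $\Pi\le CV^2$.

(d) Let $G=(i\omega-L)^{-1}$ and
$$M=\tfrac12(G+G^*)=-\tfrac12G^*(L+L^T)G\ge0 .$$
By Plancherel's theorem,
$$\int M\,d\omega=-\pi\int_0^\infty e^{tL^T}(L+L^T)e^{tL}\,dt=\pi\,\mathrm{Id}.$$
Since $\Pi=g^TMg$, we get $\int\Pi=\pi$.

For $n<K$, the tail bound follows from (b) and $V\le C/|\omega|$. Let $n\ge K$, so that $g_n=0$. Then $\omega(Gg)_n$ and $\omega(G^*g)_n$ are rational functions of size $O(1/|\omega|)$ with poles in opposite open half-planes. They are therefore orthogonal in $L^2(\mathbb R)$. By the Cauchy–Schwarz inequality for $M$ and by (c),
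$$\int\omega^2|u_n|^2\le4\int\omega^2|(Mg)_n|^2\le4\int\omega^2\,\Pi\,M_{nn}\le C .$$
Where $\Omega<|\omega|\le1/m_n$, parts (a) and (c) give $|x_n|^2\le C/\omega^2$. Where $|\omega|>\max(\Omega,1/m_n)$, we have $|x_n|^2\le\omega^2|u_n|^2/\Omega$. Integrating proves (d). ∎

By (b) and (d), any almost everywhere convergent sequence of these functions converges in $L^2(\mathbb R)$. We use this repeatedly.

## 3. Outgoing waves and the infinite system

Consider the homogeneous inviscid recurrence

$$
\kappa_{n-1}y_{n-1}-\kappa_ny_{n+1}=i\omega m_ny_n,\qquad n\ge1. \tag{3.1}
$$

Fix $\Omega\ge1$. For $|\omega|\le\Omega$ and $n\ge n_\Omega$, put
$$\phi_n=\arcsin(\omega m_n/2),\qquad \theta_n=\sum_{n_\Omega<k\le n}\phi_k .$$

**Lemma 5.** There is a solution $(f_n)_{n\ge0}$ of (3.1), continuous in $\omega$, such that $f_n=e^{-i\theta_n}+o(1)$ uniformly on $[-\Omega,\Omega]$.

*Proof.* The transfer matrix taking $(y_{n-1},y_n)$ to $(y_n,y_{n+1})$ is invertible. Up to a summable error it equals
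$$\begin{pmatrix}0&1\\1&-i\omega m_n\end{pmatrix}=P_nD_nP_n^{-1},$$
where
$$P_n=\begin{pmatrix}1&1\\e^{-i\phi_n}&-e^{i\phi_n}\end{pmatrix},\qquad D_n=\operatorname{diag}(e^{-i\phi_n},-e^{i\phi_n}).$$
The matrices $P_n^{\pm1}$ are bounded, and $\|P_n-P_{n-1}\|\le C\Omega(m_{n-1}-m_n)$ is summable. The product $U_n=D_n\cdots D_{n_\Omega+1}$ is unitary.

Hence $w_n=U_n^{-1}P_n^{-1}(y_n,y_{n+1})^T$ satisfies $w_n=(\mathrm{Id}+O(\delta_n'))w_{n-1}$, with invertible factors and with $\delta_n'$ summable and independent of $\omega$. The product of these factors converges uniformly to a continuous invertible matrix. Choose the solution with $w_n\to(1,0)^T$. ∎

The sequence $\tilde f_n=(-1)^n\bar f_n$ also solves (3.1). Uniformly on $[-\Omega,\Omega]$,

$$
|f_n|\to1,\qquad f_{n+1}-f_n\to0,\qquad|\tilde f_{n+1}-\tilde f_n|\to2. \tag{3.2}
$$

Define $[y,z]_n=\frac12\kappa_n(y_n\bar z_{n+1}+y_{n+1}\bar z_n)$. If $x$ solves (2.1) and $y$ solves (3.1), then

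$$
[x,y]_{n-1}-[x,y]_n=\tfrac12(\nu r_nx_n-\sqrt{m_n}\,g_n)\bar y_n. \tag{3.3}
$$

The same computation shows that the bracket of two solutions of (3.1) is constant. Letting $n\to\infty$ gives
$$[f,f]=1,\qquad[\tilde f,\tilde f]=-1,\qquad[f,\tilde f]=0 .$$
In particular $f_0\ne0$.

Put $A_n=[x,f]_n$ and $B_n=-[x,\tilde f]_n$. These amplitudes are bounded by $C_\Omega$, and

$$
(x_n,x_{n+1})=A_n(f_n,f_{n+1})+B_n(\tilde f_n,\tilde f_{n+1}),\qquad J_n=|A_n|^2-|B_n|^2. \tag{3.4}
$$

For $n>s$, (3.3) gives

$$
A_n-A_{n-1}=-\tfrac12\nu r_n\bar f_nx_n,\qquad B_n-B_{n-1}=\tfrac12\nu r_n(-1)^nf_nx_n. \tag{3.5}
$$

By (3.2) and (3.4), for all $n$ large enough in terms of $\Omega$,

$$
|B_n|\le|x_{n+1}-x_n|+C_\Omega|f_{n+1}-f_n| . \tag{3.6}
$$

Let $p$ solve (3.1) with $p_0=0$ and $p_1=1$. Then $p=\frac12(\bar f_0f-f_0\tilde f)$, and $p_n$ is a polynomial in $\omega$ of degree $n-1$. So
$$q(\omega)=\sum_n\sqrt{m_n}\,g_n\overline{p_n(\omega)}$$
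is a nonzero polynomial. Summing (3.3) with $y=p$ over $n\le s$ gives

$$
A_sf_0+B_s\bar f_0=q+O_\Omega(\nu). \tag{3.7}
$$

**The limit $N\to\infty$ for $\nu=0$.** The amplitudes are constant for $s\le n\le N$. The closure and (3.6) give $B_N\to0$. By (3.7), $x_n$ converges to

$$
x_n^0=q\,f_n/f_0,\qquad n\ge s. \tag{3.8}
$$

Here and below, the coordinates $n<s$ converge by solving (2.1) backwards.

**The limit $N\to\infty$ for $\nu>0$.** By (D), nonnegative numbers $z_n$ satisfy

$$
\sum r_nz_n<\infty\quad\Longrightarrow\quad\liminf\,(z_n+z_{n+1})=0. \tag{3.9}
$$

Fix $\omega$. By Lemma 4(b) and (2.2), coordinatewise limit points exist, solve (2.1), and satisfy $\sum r_n|x_n|^2<\infty$. The difference $h$ of two limit points satisfies $\nu\sum_{k\le n}r_k|h_k|^2=-[h,h]_n$. By (3.9), $h_k=0$ for $k\ge s$, and hence for all $k$. So there is a limit $x^\nu$.

In both cases the convergence holds in $L^2(d\omega)$. The kernels $(e^{tL}g)_n$ therefore converge in $L^2(0,\infty)$, and $a_n^{\nu,N}(t)$ converges in mean square, uniformly in $t$. The integral form of (1.1) passes to the limit and provides a continuous version. This defines a centered Gaussian stationary solution $a^\nu$ for each $\nu\in[0,1]$.

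Lemma 4 (without the case $n=N$), the first identity in (2.2), and (3.4)–(3.7) pass to $x^\nu$. By Fatou's lemma, $\nu\sum r_n|x_n^\nu|^2\le\Pi$. Hence $\nu\sum\gamma_n\mathbb E(a_n^\nu)^2\le\frac12$.

## 4. Proof of Theorem 1

For any stationary solution and $n\ge s$, Itô's formula for $\frac12\sum_{k\le n}a_k^2$ gives

$$
c_n\mathbb Ea_na_{n+1}+\nu\sum_{k\le n}\gamma_k\mathbb Ea_k^2=\tfrac12 . \tag{4.1}
$$

**(a)** For $\nu=0$, (4.1) is the flux identity. It can be rewritten as

$$
\mathbb EX_n^2+\mathbb EX_{n+1}^2=\kappa_n^{-1}+\mathbb E(X_{n+1}-X_n)^2. \tag{4.2}
$$

Since $\kappa_n\to1$, the lower bound follows.

**(b)** By (3.8), (3.2) and (3.4), $|x_n^0|^2\to|q/f_0|^2=\Pi$ pointwise. Lemma 4 then gives
$$\mathbb E(X_n^0)^2\to\frac1{2\pi}\int\Pi\,d\omega=\frac12 .$$
This proves the asserted spectrum and shows that $a^0$ attains equality. By (4.2),

$$
\mathbb E(X^0_{n+1}-X_n^0)^2\to0. \tag{4.3}
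$$

Suppose another stationary solution attains equality, and put $h=X-X^0$. This process is stationary, because $X^0$ is a moving average of $dW$. By (4.2) and (4.3), $\liminf\mathbb E(h_{n+1}-h_n)^2=0$. Moreover,
$$m_n\dot h_n=\kappa_{n-1}h_{n-1}-\kappa_nh_{n+1},\qquad h_0=0 .$$
Each $h_n$ is therefore smooth in mean square, and $h_n=p_n(-i\partial_t)h_1$.

By Bochner's theorem, $\mathbb Eh_1(t)h_1(0)=\int e^{i\omega t}\,\varsigma(d\omega)$ for a finite positive measure $\varsigma$. Consequently
$$\mathbb E(h_{n+1}-h_n)^2=\int|p_{n+1}-p_n|^2\,d\varsigma .$$
By (3.2), $|p_{n+1}-p_n|\to|f_0|>0$ at every real $\omega$. Fatou's lemma forces $\varsigma=0$, so $h=0$.

**(c)** Section 3 with $g=e_j$ shows that $(e^{tL}e_j)_n$ converges in $L^2(0,\infty)$ as $N\to\infty$. Since $e^{tL}$ is a contraction, these functions are Lipschitz in $t$, uniformly in $N>n$. So the convergence is uniform in $t\ge0$, and the limit tends to $0$ as $t\to\infty$.

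By contraction and density, the same holds for every $v\in\ell^2$, restricted to its first $N$ coordinates. Call the limit $S_tv$. The truncated solutions then converge coordinatewise in mean square to the solution
$$a(t)=S_tv+\int_0^tS_{t-t'}g\,dW(t').$$
It satisfies $\mathbb E\|a(t)\|^2\le\|v\|^2+t$ and
$$\mathbb E|a_n(t)-a_n^0(t)|^2=(S_tv)_n^2+\int_t^\infty(S_{t'}g)_n^2\,dt'\to0 .$$

Finally, let $h$ be the difference of two solutions in $L^2_{\rm loc}([0,\infty);\ell^2)$ with the same initial value. Then
$$\frac12\sum_{k\le n}h_k(t)^2=-c_n\int_0^th_nh_{n+1}\,dt' .$$
The integrals on the right are absolutely summable in $n$. If $\sum1/c_n=\infty$, the right side tends to $0$ along a subsequence, so $h=0$. ∎

## 5. The dissipation range

Fix $\Omega\ge1$, and let $\|\cdot\|_\Omega$ be the norm of $L^2(-\Omega,\Omega)$. For $n\ge s$ put
$$\rho_n=R_n-R_s,\qquad Z_n(\omega)=\sum_{s<k\le n}(-1)^kr_kf_k(\omega)^2 .$$

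**Lemma 6.** Condition (P) holds if and only if $\|Z_n\|_\Omega=o(R_n)$.

*Proof.* By Lemma 5 and $R_n\to\infty$, we may replace $Z_n$ by
$$Z_n'=\sum_{n_\Omega<k\le n}(-1)^kr_ke^{-2i\theta_k}.$$
For $n_\Omega\le j<k$, the function $\psi=2(\theta_k-\theta_j)$ of $\omega$ satisfies

$$
\psi(0)=0,\qquad\tau_k-\tau_j\le\psi'\le2(\tau_k-\tau_j). \tag{5.1}
$$

Also $\psi'$ is monotone on each side of $0$. Integration by parts gives

$$
\Big|\int_{-\Omega}^\Omega e^{i\psi}\,d\omega\Big|\le\frac C{\tau_k-\tau_j}. \tag{5.2}
$$

Assume (P). Then $\eta_n=\max_{k\le n}\Delta_k/R_n\to0$. Split $(n_\Omega,n]$ into the blocks $\{k:l\le\tau_k<l+1\}$, with $l$ an integer. Let $F_l$ be the contribution of block $l$ to $Z_n'/R_n$. Let $w_l$ be the sum of $r_k/R_n$ over that block, so that $\sum w_l\le1$ and $|F_l|\le w_l$.

Summation by parts and (5.1) give $|F_l|\le(1+2\Omega)\eta_n$. If $D\ge1$ is an integer and $|l-l'|>D$, then (5.2) gives $|\langle F_l,F_{l'}\rangle|\le Cw_lw_{l'}/D$. Therefore
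$$\|Z_n'\|_\Omega^2/R_n^2\le C_\Omega(2D+1)\eta_n+C/D .$$
Let $n\to\infty$ and then $D\to\infty$.

Conversely, assume $\|Z_n'\|_\Omega=o(R_n)$. Let $j=j(n)$ attain the maximum defining $\Delta_n$. Replacing $j$ by $\max(j,n_\Omega+1)$ changes the alternating sum by $O(1)$. The functions
$$\Phi_n=R_n^{-1}e^{2i\theta_n}(Z'_n-Z'_{j-1})$$
tend to $0$ in $L^2(-\Omega,\Omega)$. By (5.1) and $\tau_n-\tau_j\le1$, they are $2$-Lipschitz. Hence $\Phi_n(0)\to0$, which is (P). ∎

### A limiting differential equation

We use the following published result, as stated in [12, §2.1].

**Weyl–de Branges theorem.** Let $H$ be a measurable real symmetric nonnegative $2\times2$ matrix function on $[0,\infty)$ with trace $1$. For $\operatorname{Im}z>0$, the system
$$\begin{pmatrix}0&-1\\1&0\end{pmatrix}Y'=zHY$$
has a nonzero solution with $\int Y^*HY<\infty$, unique up to a scalar. The function $\mathfrak m(z)=Y_2(0)/Y_1(0)$ is holomorphic, has nonnegative imaginary part, and determines $H$ almost everywhere. In the exceptional case $H\equiv\operatorname{diag}(1,0)$ one has $\mathfrak m\equiv\infty$.

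For measurable $\chi$ with $|\chi|\le1$, and for $\xi>0$, consider

$$
A'=-\tfrac\xi2(A+\bar\chi B),\qquad B'=\tfrac\xi2(\chi A+B)\qquad\text{on }[0,\infty). \tag{5.3}
$$

This is the system of the theorem, with
$$z=i\xi,\qquad Y=\begin{pmatrix}A+B\\ i(A-B)\end{pmatrix},\qquad H=\frac12\begin{pmatrix}1+\operatorname{Re}\chi&\operatorname{Im}\chi\\ \operatorname{Im}\chi&1-\operatorname{Re}\chi\end{pmatrix}.$$
For the distinguished solution, put
$$b_\chi(\xi)=\frac{B(0)}{A(0)}=\frac{i-\mathfrak m(i\xi)}{i+\mathfrak m(i\xi)} .$$

The function $b_\chi$ is continuous, and its values at the positive rationals determine $\chi$ almost everywhere. By uniqueness of the distinguished solution, $b_\chi$ is real when $\chi$ is real, and

$$
b_{\zeta\chi}=\zeta b_\chi\quad(|\zeta|=1),\qquad b_{\chi(\mu\,\cdot)}(\mu\xi)=b_\chi(\xi)\quad(\mu>0). \tag{5.4}
$$

If $\chi\equiv\beta\in(-1,1)$, solving (5.3) shows that $b_\chi$ is the constant $b$ given by

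$$
\frac{1+b}{1-b}=\sqrt{\frac{1-\beta}{1+\beta}} . \tag{5.5}
$$

For $\varepsilon>0$ define the step function
$$\chi^\varepsilon(y)=(-1)^nf_n(\omega)^2\quad\text{for }\varepsilon\rho_{n-1}<y\le\varepsilon\rho_n,\ n>s .$$
For $\nu=\xi\varepsilon$, let $(A,B)(y)$ be the piecewise affine function that equals the amplitudes $(A_n,B_n)$ of $x^\nu$ at $y=\varepsilon\rho_n$.

**Lemma 7.** Fix $\omega$ with $q(\omega)\ne0$. Suppose $\varepsilon_j\to0$ and $\chi^{\varepsilon_j}\to\chi$ weak-$*$ in $L^\infty(0,\infty)$. Fix $\xi>0$ and put $b=b_\chi(\xi)$. Then $|b|<1$. The interpolants converge locally uniformly to the solution of (5.3) with
$$(A(0),B(0))=\frac{q}{f_0+b\bar f_0}\,(1,b).$$
Consequently

$$
x_n^{\xi\varepsilon_j}\to q\,\frac{f_n+b\tilde f_n}{f_0+b\bar f_0},\qquad n\ge s. \tag{5.6}
$$

*Proof.* Since $|f_n|\to1$, we have $|\chi|\le1$. By (3.4), $Af_n+B\tilde f_n=x_n$ at both ends of the $n$th interval, and hence throughout it. On that interval, (3.5) therefore gives exactly

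$$
A'=-\tfrac\xi2\big(|f_n|^2A+\overline{\chi^\varepsilon}B\big),\qquad B'=\tfrac\xi2\big(\chi^\varepsilon A+|f_n|^2B\big),\qquad(|A|^2-|B|^2)'=-\xi|x_n|^2. \tag{5.7}
$$

The interpolants are uniformly bounded and uniformly Lipschitz. They also satisfy
$$\int_0^\infty(|A|^2+|B|^2)\,dy\le C_\Omega\sum_{n>s}\varepsilon r_n(\mathcal E_{n-1}+\mathcal E_n)\le C_\Omega/\xi .$$

By Arzelà–Ascoli, every subsequence has a locally uniform limit point. For fixed $y>0$, the index $n$ of the interval containing $y$ tends to infinity. Passing to the limit in the integral form of (5.7) shows that each limit point is a square-integrable solution of (5.3).

By (3.7), each limit point satisfies $A(0)f_0+B(0)\bar f_0=q\ne0$. It is thus the distinguished solution with the stated initial value, and the whole sequence converges.

Since $\varepsilon_j\rho_n\to0$ for fixed $n$, (3.4) gives (5.6). Finally, Lemma 4(a) at $n=n_\Omega$ gives in the limit
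$$0<\mathcal E_n\le C\big(|A(0)|^2-|B(0)|^2\big).$$
Hence $|b|<1$. ∎

## 6. Proof of Theorem 2

Existence was proved in Section 3. Applying (3.9) with $z_n=\mathbb EX_n^2$ in (4.1) gives $\nu\sum\gamma_n\mathbb Ea_n^2=\frac12$.

For uniqueness, let $h=a-a^\nu$, where $a$ is another stationary solution with finite dissipation. Then $h$ satisfies (4.1) with $0$ on the right. By (3.9), $h_k=0$ for $k\ge s$. The equations then give $h=0$.

**(ii) implies (i).** This is immediate.

**(i) implies (iii).** Weak convergence of centered Gaussian laws implies convergence of covariances. So for each $n$,
$$\|x^\nu_{n+1}-x^\nu_n\|_{L^2(\mathbb R)}\to\|x^0_{n+1}-x^0_n\|_{L^2(\mathbb R)} .$$
By (3.5), $|B_n^\nu-B_s^\nu|\le C_\Omega\nu R_n$. Thus (3.6) gives, for all large $n$,
$$\limsup_{\nu\to0}\|B_s^\nu\|_\Omega\le\|x^0_{n+1}-x^0_n\|_{L^2(\mathbb R)}+C_\Omega\|f_{n+1}-f_n\|_\Omega .$$
The right side tends to $0$ as $n\to\infty$, by (4.3) and (3.2). Hence $\|B_s^\nu\|_\Omega\to0$.

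Take any sequence $n_j\to\infty$ and put $\varepsilon_j=1/\rho_{n_j}$. After passing to a diagonal subsequence, for almost every $\omega$ we have $B_s^{\xi\varepsilon_j}(\omega)\to0$ for all rational $\xi>0$. Fix such an $\omega$ with $q(\omega)\neq0$.

By Lemma 7, every weak-$*$ limit point $\chi$ of $\chi^{\varepsilon_j}$ has $b_\chi=0$ on the positive rationals. By (5.5) and de Branges' uniqueness, $\chi=0$. Therefore
$$\frac{Z_{n_j}(\omega)}{\rho_{n_j}}=\int_0^1\chi^{\varepsilon_j}\,dy\to0 .$$
By bounded convergence, this also holds in $L^2(-\Omega,\Omega)$. Since the original sequence was arbitrary, Lemma 6 gives (P).

**(iii) implies (ii).** Fix $\Omega$ and $y>0$. For a suitable $n$, the pair $\big(y,\int_0^y\chi^\nu\big)$ is a convex combination of $\nu(\rho_{n-1},Z_{n-1})$ and $\nu(\rho_n,Z_n)$. This $n$ tends to infinity as $\nu\to0$. Lemma 6 thus gives $\|\int_0^y\chi^\nu\|_\Omega\to0$.

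Using rational $y$ and a diagonal argument, every sequence $\nu\to0$ has a subsequence along which $\chi^\nu\to0$ weak-$*$ for almost every $\omega\in[-\Omega,\Omega]$. Fix such an $\omega$ with $q(\omega)\ne0$. Lemma 7 with $\xi=1$ gives
$$(A,B)(y)\to\big(e^{-y/2}q/f_0,\,0\big)$$
locally uniformly. By (3.4) and (3.8), for every $y_0>0$,
$$\sup_{n:\ \nu R_n\le y_0}|x_n^\nu-e^{-\nu R_n/2}x_n^0|\to0 .$$

Now suppose $\nu R_n>y_0$ and $\nu$ is small. Then $n\ge n_\Omega$, and (D) gives $\nu\rho_{n-1}\ge y_0/C_1$ for a fixed constant $C_1$. Since $|A|^2-|B|^2$ is nonincreasing by (5.7), Lemma 4(a) gives
$$|x_n^\nu|^2\le CJ_{n-1}\le C\big(|A|^2-|B|^2\big)(y_0/C_1)\longrightarrow C|q/f_0|^2e^{-y_0/C_1}.$$
For the same $n$, we have $|e^{-\nu R_n/2}x_n^0|\le C_\Omega e^{-y_0/2}$. Letting $y_0\to\infty$, we conclude that
$$\sup_n|x_n^\nu-e^{-\nu R_n/2}x_n^0|\to0$$
for almost every $\omega\in[-\Omega,\Omega]$, along the subsequence.

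By bounded convergence and the subsequence principle, this supremum tends to $0$ in $L^2(-\Omega,\Omega)$ as $\nu\to0$. Plancherel's theorem and Lemma 4(d) now give
$$\limsup_{\nu\to0}\ \sup_n\ \mathbb E|X_n^\nu-e^{-\nu R_n/2}X_n^0|^2\le C/\Omega .$$
Let $\Omega\to\infty$. ∎

## 7. Proof of Theorem 3

**(a)** We have $r_{n+1}/r_n\to\mu:=\Lambda/\lambda$. If $\mu=1$, pairing consecutive terms gives
$$\Delta_n\le r_n+\sum_{k<n}|r_{k+1}-r_k|\le r_1+2\sum_{k<n}|r_{k+1}-r_k|=o(R_n).$$

Let $\mu>1$. Then $\Delta_n/R_n\ge r_n/R_n\to1-1/\mu$, so (P) fails. By Theorem 2, the laws do not converge to the law of $a^0$. It therefore suffices to find one sequence $\nu_j\to0$ along which they do.

Define $\chi_*=(-1)^k$ on $(\mu^{k-1},\mu^k]$ for $k\in\mathbb Z$. Since $\chi_*(\mu y)=-\chi_*(y)$, (5.4) gives
$$b_{\chi_*}(\mu\xi)=-b_{\chi_*}(\xi).$$
This function is real and continuous, so it vanishes at some $\xi_0>0$.

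Put $\varepsilon_j=1/\rho_{2j}$. For each fixed $k$, we have $\varepsilon_j\rho_{2j+k}\to\mu^k$ and $f_{2j+k}-f_{2j}\to0$. Hence $\chi^{\varepsilon_j}-f_{2j}^2\chi_*\to0$ boundedly and for almost every $y$. At each $\omega$, every weak-$*$ limit point of $\chi^{\varepsilon_j}$ is therefore $\zeta\chi_*$ with $|\zeta|=1$. By (5.4), $b_{\zeta\chi_*}(\xi_0)=0$.

By (5.6), $x_n^{\xi_0\varepsilon_j}\to x_n^0$ for almost every $\omega$, and hence in $L^2(\mathbb R)$. So $\nu_j=\xi_0\varepsilon_j$ is the required sequence.

**(b)** Now $\sum m_n<\infty$, so $\theta_n$ converges. Multiply $f$ by a unimodular function of $\omega$ so that $f_n\to1$. This does not affect (3.2)–(3.8) or Lemma 7, and it makes $f$ independent of $\Omega$.

Let $\sigma^\varepsilon=(-1)^n$ on $(\varepsilon\rho_{n-1},\varepsilon\rho_n]$. This function does not depend on $\omega$, and $\chi^\varepsilon-\sigma^\varepsilon\to0$ boundedly and pointwise.

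Suppose $\sigma^{\varepsilon_j}\to\chi$ weak-$*$ along a sequence $\varepsilon_j\to0$. Fix $\xi>0$ and put $b=b_\chi(\xi)$. By Lemmas 7 and 4, $b\in(-1,1)$, and $a^{\xi\varepsilon_j}$ converges coordinatewise in mean square to the Gaussian process defined by (5.6).

For this limit, with $A=q/(f_0+b\bar f_0)$, we have $\Pi=|A|^2(1-b^2)$. Dominated convergence gives $\int\Pi=\pi$. Along even and odd $n$ respectively, $|x_n|^2\to|A|^2(1\pm b)^2$. Integrating, with the help of Lemma 4, gives

$$
2\mathbb EX_{2n}^2\to\frac{1+b}{1-b},\qquad2\mathbb EX_{2n+1}^2\to\frac{1-b}{1+b}. \tag{7.1}
$$

In particular, the limiting law determines $b$.

Suppose the law of $a^\nu$ converges. Then $b_\chi(\xi)$ has one and the same value $b\in(-1,1)$ for every $\xi$ and every limit point $\chi$. By de Branges' uniqueness, every limit point equals the constant $\beta$ determined by (5.5). So $\sigma^\varepsilon\to\beta$ weak-$*$. Integrating over $(0,1)$ with $\varepsilon=1/\rho_n$ gives
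$$\frac1{R_n}\sum_{k\le n}(-1)^kr_k\to\beta .$$

Conversely, suppose this limit exists. By (D), the even and odd parts of $R_n$ are comparable, so $|\beta|<1$. Affine interpolation between the nodes gives $\int_0^y\sigma^\varepsilon\to\beta y$ for every $y$. Hence $\sigma^\varepsilon\to\beta$ weak-$*$, and $a^\nu$ converges. Formulas (5.5) and (7.1) give the stated spectrum. ∎

## References

1. J. C. Mattingly, T. Suidan, E. Vanden-Eijnden, *Simple systems with anomalous dissipation and energy cascade*, Comm. Math. Phys. 276 (2007); arXiv:math-ph/0607047.
2. J. C. Mattingly, T. Suidan, E. Vanden-Eijnden, *Anomalous dissipation in a stochastically forced infinite-dimensional system of coupled oscillators*, J. Stat. Phys. 128 (2007); arXiv:math-ph/0610066.
3. K. L. Liss, J. C. Mattingly, *The Batchelor spectrum for a deterministically driven passive scalar*, arXiv:2603.08904.
4. G. B. Apolinário, G. Beck, L. Chevillard, I. Gallagher, R. Grande, *A linear stochastic model of turbulent cascades and fractional fields*, arXiv:2301.00780.
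5. S. Friedlander, N. Glatt-Holtz, V. Vicol, *Inviscid limits for a stochastically forced shell model of turbulent flow*, Ann. Inst. H. Poincaré Probab. Statist. 52 (2016), 1217–1247.
6. A. A. Mailybaev, *RG approach to the inviscid limit for shell models of turbulence*, arXiv:2408.04659.
7. A. I. Aptekarev, J. S. Geronimo, *Measures for orthogonal polynomials with unbounded recurrence coefficients*, J. Approx. Theory 207 (2016), 339–347.
8. G. Świderski, *Spectral properties of unbounded Jacobi matrices with almost monotonic weights*, Constr. Approx. 44 (2016), 141–157.
9. D. R. Yafaev, *Spectral analysis of Jacobi operators and asymptotic behavior of orthogonal polynomials*, arXiv:2202.02087.
10. J. Dombrowski, *Tridiagonal matrix representations of cyclic self-adjoint operators II*, Pacific J. Math. 120 (1985).
11. T. Kato, *Wave operators and similarity for some non-selfadjoint operators*, Math. Ann. 162 (1966).
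12. J. Eckhardt, A. Kostenko, G. Teschl, *Spectral asymptotics for canonical systems*, J. Reine Angew. Math. 736 (2018), 285–315; arXiv:1412.0277.
13. N. Loizeau, B. Buča, D. Sels, *Opening Krylov space to access all-time dynamics via dynamical symmetries*, arXiv:2503.07403.
14. Y.-H. Pao, *Structure of turbulent velocity and scalar fields at large wavenumbers*, Phys. Fluids 8 (1965).
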